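\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hyperindex]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{exa}[prop]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\hper}{h_{\mathrm{per}}}

\begin{document}

\title[Closed geodesics and cut points]{Closed geodesics and cut points\\ in asymptotic cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if the fundamental group of a closed manifold is not virtually cyclic and one of its asymptotic cones has a cut point, then every Finsler metric has exponentially many geometrically distinct, locally minimizing closed geodesics. Their growth rate is at least the volume entropy. It suffices that a quotient of the fundamental group has these properties, and the entropy is then that of the corresponding covering. Nothing is assumed about conjugacy classes, higher homotopy groups or non-degeneracy. It follows that a closed Riemannian manifold of dimension at least two with finitely many closed geodesics has a wide fundamental group. We also show that on every closed Finsler three-manifold the growth rate of closed geodesics is bounded below by the volume entropy.
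\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

It is conjectured that every closed Riemannian manifold of dimension at least two carries infinitely many geometrically distinct closed geodesics. For simply connected manifolds, this follows from \cite{GM, VS} when the rational cohomology ring needs at least two generators. The recent preprints \cite{OAI, CDZ} treat arbitrary metrics on spheres and on the other simply connected compact rank-one symmetric spaces.

When the fundamental group is infinite, the usual starting point is the shortest loop in each free homotopy class. These loops may all be iterates of finitely many, so more is needed. Bangert and Hingston \cite{BH} settled the infinite abelian case, and Taimanov \cite{Tai} the solvable one. Shelukhin and Zhang \cite{SZ} assume that some higher homotopy group has non-trivial invariants or coinvariants. They obtain the conclusion for generic metrics, and for all metrics under a homological condition if there are infinitely many conjugacy classes. Generic metrics are also treated in \cite{BTZ}, when two powers of a non-trivial element are conjugate, and in \cite{CM}, when the first Betti number is positive. These results leave open, in particular, arbitrary metrics on manifolds whose fundamental group has few conjugacy classes.

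A finer question is whether closed geodesics grow at least as fast as the volume of balls in the universal cover. This is so in negative curvature \cite{Mar}, on surfaces \cite{Kat}, for hyperbolic groups \cite{CK}, and for actions with a strongly contracting element \cite{GY}. Acylindrically hyperbolic groups have exponential conjugacy growth \cite{HO}, and Ding and Yang \cite{DY} have recently given lower bounds for the number of their conjugacy classes in balls of an arbitrary Cayley graph. For general metrics in higher dimensions, all these estimates come from counting conjugacy classes.

Our main result, Theorem \ref{thm: main}, answers both questions for every Finsler metric, under one quasi-isometry invariant condition on the group: its divergence is not linear. The closed geodesics we find are local minima of the length, and we tell them apart by their position in a covering space. They need not be shortest in their homotopy classes, and their classes need not be distinct. Thus the number of conjugacy classes plays no role.

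We do not prove the conjecture for all infinite fundamental groups. Corollary \ref{cor: wide} reduces it to groups of linear divergence, and Remark \ref{rmk: scope} describes the limits of the method.

\subsection{Main results}

Let $(M,F)$ be a closed connected manifold with a smooth Finsler metric, possibly non-reversible. Call a closed geodesic \emph{locally minimizing} if no loop sufficiently $C^0$-close to it is shorter. Let $N(T)\in[0,\infty]$ be the number of locally minimizing prime closed geodesics of length at most $T$, parametrized with unit speed and counted up to time shift. At most two of them have the same image. Set
\[ \hper(M,F)=\liminf_{T\to\infty}\frac{\log N(T)}{T}. \]
Let $X\to M$ be a connected regular covering with deck group $\Ga$, let $d_F$ be the Finsler distance on $X$, and fix $o\in X$. Put
\[ V(R)=\#\{\ga\in\Ga \mid d_F(o,\ga o)\le R\},\qquad h(X,F)=\lim_{R\to\infty}\frac{\log V(R)}{R}. \]
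The limit exists, and is the \emph{volume entropy} of $X$ (see \cite{Man}).

A finitely generated group is \emph{wide} if none of its asymptotic cones has a cut point \cite{DS, DMS}. We recall the definitions in Section \ref{sec: cones}. By \cite[Proposition 1.1]{DMS}, an infinite group is wide exactly when its divergence function is linear.

\begin{thm}\label{thm: main}
Let $M$ be a closed manifold, and let $X\to M$ be a regular covering whose deck group $\Ga$ is neither wide nor virtually cyclic. Then for every Finsler metric $F$ on $M$,
\[ \hper(M,F)>0 \qquad\text{and}\qquad \hper(M,F)\ge h(X,F). \]
In particular, $F$ has infinitely many geometrically distinct closed geodesics.
\end{thm}

The second inequality is an equality for the universal cover of a negatively curved manifold \cite{Mar, Man}. The first one is proved without knowing that $\Ga$ has exponential growth.

\begin{rmk}\label{rmk: covers}
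Let $M'\to M$ be a covering of finite degree $q$. A locally minimizing prime closed geodesic of $M'$ projects to an iterate of a locally minimizing prime closed geodesic of $M$, and at most $q$ of the former lie over each of the latter. Hence $\hper(M,F)\ge\hper(M',F)$. So $\Ga$ may be any quotient of a finite-index subgroup of $\pi_1(M)$.
\end{rmk}

\begin{cor}\label{cor: wide}
Let $M$ be a closed Riemannian manifold of dimension at least two with only finitely many geometrically distinct closed geodesics. Then $\pi_1(M)$ is wide. Moreover, every quotient of a finite-index subgroup of $\pi_1(M)$ is wide or virtually cyclic.
\end{cor}

\begin{proof}
The second statement follows from Theorem \ref{thm: main} and Remark \ref{rmk: covers}. Finite groups are wide. If $\pi_1(M)$ were infinite and virtually cyclic, a finite cover of $M$ would have fundamental group $\Z$. By \cite{BH} this cover, and hence $M$, would have infinitely many closed geodesics.
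\end{proof}

\begin{exa}\label{exa: groups}
A group that contains a Morse quasi-geodesic is not wide \cite[Proposition 3.24]{DMS}. This covers all acylindrically hyperbolic groups \cite{Sis}, such as free products of non-trivial groups other than $\Z/2*\Z/2$, and the fundamental groups of non-geometric irreducible closed three-manifolds. Theorem \ref{thm: main} asks for much less, namely a cut point in a single cone. For instance, it applies to all lacunary hyperbolic groups that are not virtually cyclic. These include amenable groups, infinite torsion groups and Tarski monsters \cite{OOS}. If $\Ga$ is a torsion group, then each of our geodesics lifts to a closed geodesic of $X$.
\end{exa}

Our second result extends the inequality known for surfaces to dimension three. All cases but one follow from Theorem \ref{thm: main}.

\begin{thm}\label{thm: three}
Let $(M,F)$ be a closed Finsler three-manifold whose universal cover $\widetilde M$ has positive volume entropy. Then $\hper(M,F)\ge h(\widetilde M,F)$.
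\end{thm}

\begin{rmk}\label{rmk: scope}
For acylindrically hyperbolic $\Ga$, the first inequality of Theorem \ref{thm: main} also follows from \cite{HO}. The second is then a counterpart, for arbitrary Finsler metrics, of the estimates of \cite{DY} for word metrics. For a general non-wide group, even the infinitude of closed geodesics appears to be new. However, we know of no \emph{finitely presented} non-wide group that is neither virtually cyclic nor acylindrically hyperbolic. The point of the theorem in this direction is that no classification of such groups is needed. On the other hand, groups that satisfy a law and are not virtually cyclic are wide \cite[Section 6]{DS}. So Theorem \ref{thm: main} says nothing about fundamental groups of finite exponent.
\end{rmk}

\begin{rmk}\label{rmk: idea}
The proof has three steps. First, a cut point lets us modify the elements of a large ball in $\Ga$ slightly, so that any two of them meet at a bottleneck when they are concatenated. This is modelled on Yang's extension lemma \cite{Yang}, with cut points in place of contracting elements. Second, for each word in these elements we minimize the length of a periodic polygon with one vertex in each bottleneck, and show that the minimizer has no corners. Constrained minimization of this kind is familiar from Aubry--Mather theory \cite{Mat}. Third, we show that one closed geodesic comes from comparatively few words. The action of the ultrapower of a group on a cone with cut points was studied in \cite[Section 6]{DS}. We prove directly what we need about it.
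\end{rmk}

\section{Preliminaries}

\subsection{Distances and growth}

Throughout, $X\to M$, $\Ga$, $F$ and $o$ are as above. Any two points of $X$ are joined by a minimizing $F$-geodesic, and a minimizing broken $F$-geodesic has no corners \cite[Chapter 6]{BCS}. Fix an auxiliary Riemannian metric on $M$, and $\la\ge1$ such that $\la^{-1}|v|\le F(v)\le\la|v|$ for all tangent vectors $v$. Let $d$ be the Riemannian distance on $X$. The open and closed balls $B(x,R)$ and $\bar B(x,R)$ always refer to $d$. For $\ga\in\Ga$ write
\[ |\ga|=d(o,\ga o),\qquad \|\ga\|=d_F(o,\ga o). \]
Both functions are subadditive, $|\ga^{-1}|=|\ga|$, and $\la^{-1}|\ga|\le\|\ga\|\le\la|\ga|$. If $\ga o$ and $\ga' o$ lie in $\bar B(z,R)$, then $|\ga^{-1}\ga'|\le2R$. Therefore
\begin{equation}\label{eq: packing}
\#\{\ga\in\Ga \mid \ga o\in\bar B(z,R)\}\le V(2\la R)\quad\text{for all } z\in X.
\end{equation}

The hypothesis that $\Ga$ is not virtually cyclic enters only through the following lemma.

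\begin{lma}\label{lma: growth}
If $\Ga$ is not virtually cyclic (in particular, is infinite), then
\[ \lim_{\delta\to0}\ \Big(\delta\cdot\liminf_{R\to\infty}\frac{V(R)}{V(\delta R)}\Big)=\infty. \]
\end{lma}

\begin{proof}
Let $S$ be a finite symmetric generating set of $\Ga$ containing the identity. By the \v{S}varc--Milnor lemma, there is $c\ge1$ such that $\#S^{\lfloor R/c\rfloor}\le V(R)\le\#S^{\lceil cR\rceil}$ for all large $R$.

Suppose that $\Ga$ is virtually nilpotent. Then $\#S^k$ lies between two positive multiples of $k^D$ for an integer $D$ \cite{Bass}, and $D\ge2$ since $\Ga$ is not virtually cyclic. So the lower limit is at least a fixed positive multiple of $\delta^{-D}$, and the claim follows.

Otherwise we use a theorem of Breuillard, Green and Tao \cite[Corollary 11.2]{BGT}. It states that for each $K$ there is $k_0$ such that if $\#S^{2k}\le K\cdot\#S^k$ for a single $k\ge k_0$, then $\Ga$ is virtually nilpotent. Hence $\#S^{2k}/\#S^k\to\infty$, and the lower limit is infinite for $\delta\le1/(3c^2)$.
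\end{proof}

\subsection{Asymptotic cones}\label{sec: cones}

Fix a non-principal ultrafilter on $\N$ and a sequence $r_n\to\infty$. The phrase ``for almost all $n$'' and the symbol $\lim_\omega$ refer to this ultrafilter. The \emph{asymptotic cone} $Y$ is the set of sequences $(x_n)$ in $X$ with $d(o,x_n)=O(r_n)$, with the distance
\[ d\big((x_n),(y_n)\big)=\lim\nolimits_\omega d(x_n,y_n)/r_n, \]
where sequences at distance zero are identified. It is a geodesic metric space. It is bi-Lipschitz to the cone of a Cayley graph of $\Ga$ for the same choices. We write $o$ also for the constant sequence.

The group $G$ of sequences $u=(u_n)$ in $\Ga$ with $|u_n|=O(r_n)$ acts on $Y$ by isometries. The action is transitive because $M$ is compact. Put $|u|=d(o,uo)$ for $u\in G$. When a sequence is specified only for almost all $n$, we complete it by $o$ or by the identity.

If $\Ga$ is not wide, we can choose the ultrafilter and $(r_n)$ so that $Y$ has a cut point. By transitivity, $Y\setminus\{o\}$ is then disconnected. We fix such choices, and call the connected components of $Y\setminus\{o\}$ \emph{directions}. Each direction contains points arbitrarily close to $o$, since it contains the geodesics from its points to $o$, apart from their endpoint. Every path between two different directions passes through $o$. So for $x,y\ne o$,
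\begin{equation}\label{eq: additive}
x,y\text{ lie in different directions}\ \Longrightarrow\ d(x,y)=d(x,o)+d(o,y).
\end{equation}
In particular, if $d(x,y)<d(o,x)$, then $y\neq o$ and $y$ lies in the direction of $x$.

For $u\in G$ with $|u|>0$, let $u_+$ be the direction containing $uo$, and let $u_-$ be the direction containing $u^{-1}o$.

\begin{lma}\label{lma: product}
Let $u,v\in G$ satisfy $|u|,|v|>0$ and $u_-\ne v_+$. Then
\[ |uv|=|u|+|v|,\qquad (uv)_+=u_+,\qquad (uv)_-=v_-. \]
\end{lma}

\begin{proof}
By \eqref{eq: additive}, $|uv|=d(u^{-1}o,vo)=|u|+|v|$. Thus $d(uvo,uo)=|v|<|uv|$, and so $(uv)_+=u_+$. Likewise $d((uv)^{-1}o,v^{-1}o)=|u|<|uv|$, and so $(uv)_-=v_-$.
\end{proof}

\section{Proof of main results}

In Sections \ref{sec: avoid} and \ref{sec: alphabet} we assume that $\Ga$ is neither wide nor virtually cyclic.

\subsection{Avoiding a direction}\label{sec: avoid}

We first rule out that one direction plays the role of a fixed end of a tree. The reason is that a finite subset of $\Ga$ and its inverse have the same cardinality.

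\begin{lma}\label{lma: avoid}
For every direction $D$ and every $\eps>0$, there is $u\in G$ with $0<|u|<\eps$, $u_+\ne D$ and $u_-\ne D$.
\end{lma}

\begin{proof}
Suppose, on the contrary, that
\begin{equation}\label{eq: focal}
0<|v|<\eps\ \Longrightarrow\ v_+=D\ \text{ or }\ v_-=D.
\end{equation}
Choose a direction $E\ne D$ and a point $y=(y_n)\in E$ with $d(o,y)=2\eta$, where $0<\eta<\eps/6$. Let $U=\{u\in G\mid d(uo,y)\le\eta\}$. Every $u\in U$ has $\eta\le|u|\le3\eta$ and $u_+=E$. We claim that
\begin{equation}\label{eq: line}
d(u^{-1}o,u'^{-1}o)=\big||u|-|u'|\big|\quad\text{for all }u,u'\in U.
\end{equation}
The left side equals $|v|$ for $v=uu'^{-1}$, and $|v|\le6\eta<\eps$. If $|v|=0$, the claim is clear. Otherwise \eqref{eq: focal} applies. If $v_-=D$, then Lemma \ref{lma: product} for $u=vu'$ gives $|u|=|v|+|u'|$. If $v_+=D$, then the same lemma for $u'=v^{-1}u$ gives $|u'|=|v|+|u|$. This proves \eqref{eq: line}.

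Now let $U_n=\{\ga\in\Ga\mid d(\ga o,y_n)\le\eta r_n\}$ and $R_n=\eta r_n/(2\la)$. Some point of $\Ga o$ lies within a bounded distance of $y_n$. Hence $\#U_n\ge V(R_n)$ for all large $n$.

Fix $\theta>0$. For almost all $n$, all $\ga,\ga'\in U_n$ satisfy $|\ga|\le4\eta r_n$ and
\[ d(\ga^{-1}o,\ga'^{-1}o)\le\big||\ga|-|\ga'|\big|+\theta r_n. \]
Indeed, a choice of a pair violating the last inequality for almost all $n$ would contradict \eqref{eq: line}. Cover $[0,4\eta r_n]$ by at most $4\eta/\theta+1$ intervals of length $\theta r_n$. If $|\ga|$ and $|\ga'|$ lie in the same interval, then $|\ga\ga'^{-1}|\le2\theta r_n$. It follows that
\[ V(R_n)\le\#U_n\le(4\eta/\theta+1)\,V(2\la\theta r_n). \]
With $\delta=4\la^2\theta/\eta$, this reads $V(R_n)\le(16\la^2/\delta+1)V(\delta R_n)$ for almost all $n$. Since $\delta>0$ is arbitrary, it contradicts Lemma \ref{lma: growth}.
\end{proof}

\subsection{A large alphabet with bottlenecks}\label{sec: alphabet}

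Let $r>0$ and $0<\rho\le1/\la$. We call a finite set $W\subset\Ga$ an \emph{$(r,\rho)$-alphabet} if the following two conditions hold.
\begin{enumerate}
\item[(A1)] Every $w\in W$ satisfies $\|w\|\le2r$ and $|w|>4\la^2\rho r$.
\item[(A2)] For all $w,w'\in W$, every path of Riemannian length at most $6\la r$ from $\bar B(w^{-1}o,\rho r)$ to $\bar B(w'o,\rho r)$ meets $B(o,\rho r)$.
\end{enumerate}

\begin{prop}\label{prop: alphabet}
For every $\eps\in(0,1)$ there is $\rho_0>0$ with the following property. For each $\rho\in(0,\rho_0)$, there are arbitrarily large $r$ and $(r,\rho)$-alphabets $W$ such that
\[ \max_{w\in W}\|w\|\le(1+\eps)r,\qquad \#W\ge\tfrac14\big(V(r)-V(\eps r)\big). \]
\end{prop}

\begin{proof}
We first choose three short elements of $G$. Take $v\in G$ with $0<|v|<\eps/(10\la)$. If $v_+\ne v_-$, let $t=v$. Otherwise, Lemma \ref{lma: avoid} gives $v'$ with $0<|v'|<\eps/(10\la)$ and $v'_\pm\ne v_+$, and we let $t=vv'$. In both cases, by Lemma \ref{lma: product},
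\[ t_+\ne t_-,\qquad 0<\tau:=|t|<\eps/(5\la). \]
By Lemma \ref{lma: avoid} again, there are $u,u'\in G$ with $0<|u|,|u'|<\eps/(5\la)$ and
\[ u_\pm\ne t_-,\qquad u'_\pm\ne t_+. \]
Put $\rho_0=\tau/(12\la^2)$ and fix $\rho\in(0,\rho_0)$. Let $W_n$ be the set of $w\in\Ga$ such that
\begin{equation}\label{eq: Wn}
\|w\|\le(1+\eps)r_n,\qquad d(t_no,wo)\le|w|,\qquad d(t_n^{-1}o,w^{-1}o)\le|w|.
\end{equation}
We show that $r=r_n$ and $W=W_n$ have the required properties for almost all $n$.

\smallskip
\noindent\emph{Condition} (A1). By \eqref{eq: Wn} and the triangle inequality, each $w\in W_n$ has $|w|\ge|t_n|/2$. For almost all $n$, this is at least $\tau r_n/3>4\la^2\rho r_n$.

\smallskip
\noindent\emph{Condition} (A2). Suppose that $w=(w_n)\in G$ has $w_n\in W_n$ for almost all $n$. Then $|w|\ge\tau/2$ and $d(to,wo)\le|w|<|t|+|w|$. By \eqref{eq: additive}, $w_+=t_+$. In the same way, $w_-=t_-$.

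If (A2) fails for almost all $n$, choose $w_n,w'_n\in W_n$ and paths violating it. Parametrize the paths on $[0,1]$ with constant speed. Together they define a Lipschitz path in $Y$ that stays at distance at least $\rho$ from $o$. It starts within distance $\rho$ of $w^{-1}o$ and ends within distance $\rho$ of $w'o$. Since $\rho<\tau/2$, it starts in the direction $w_-=t_-$ and ends in the direction $w'_+=t_+$. This is impossible, as $t_-\ne t_+$.

\smallskip
\noindent\emph{Cardinality.} Let $A_n=\{g\in\Ga\mid\eps r_n<\|g\|\le r_n\}$. We claim that for almost all $n$, every $g\in A_n$ admits $a\in\{1,u_n\}$ and $b\in\{1,u'_n\}$ with $t_n\,a\,g\,b\,t_n\in W_n$. Since $g$ is determined by this product and by $(a,b)$, the claim gives $\#W_n\ge\#A_n/4$.

If the claim fails, choose a counterexample $g_n\in A_n$ for almost all $n$. Then $g=(g_n)\in G$ has $|g|\ge\eps/\la>0$. Put $a=1$ if $g_+\ne t_-$, and $a=u$ otherwise. By Lemma \ref{lma: product}, $|ag|>0$ and $(ag)_+\ne t_-$. Put $b=1$ if $(ag)_-\ne t_+$, and $b=u'$ otherwise. By the same lemma, $k=agb$ satisfies
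\[ |k|>0,\qquad k_+\ne t_-,\qquad k_-\ne t_+. \]
Let $w=tkt$. Further applications of the lemma give $|tk|=|kt|=|k|+\tau$ and $|w|=|k|+2\tau$. Therefore
\[ d(to,wo)=|kt|<|w|,\qquad d(t^{-1}o,w^{-1}o)=|tk|<|w|. \]
Moreover, $\lim_\omega\|w_n\|/r_n\le1+\la(2|t|+|u|+|u'|)<1+\eps$. Since all three inequalities are strict, $w_n$ satisfies \eqref{eq: Wn} for almost all $n$. This contradicts the choice of $g_n$.
\end{proof}

\subsection{From words to closed geodesics}

The next two propositions need no assumption on $\Ga$. Let $W$ be an $(r,\rho)$-alphabet, and let $(w_1,\dots,w_m)\in W^m$ be a word with $m\ge2$. Extend it $m$-periodically, and define $\ga_i\in\Ga$ for $i\in\Z$ by $\ga_0=1$ and $\ga_i=\ga_{i-1}w_i$. With $\ga=\ga_m$, we have $\ga_{i+m}=\ga\ga_i$. Put $B_i=\bar B(\ga_io,\rho r)$.

\begin{prop}\label{prop: closing}
There are a unit speed $F$-geodesic $c:\R\to X$ and times $0=s_0<s_1<\dots<s_m=\ell$ such that
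\[ c(s+\ell)=\ga c(s),\quad c(s_i)\in B_i,\quad s_{i+1}-s_i\le4r,\quad \ell\le\sum_{i=1}^m\|w_i\|. \]
Its projection to $M$ is an iterate of a locally minimizing prime closed geodesic.
\end{prop}

\begin{proof}
Consider the compact space of sequences $(y_i)_{i\in\Z}$ with $y_i\in B_i$ and $y_{i+m}=\ga y_i$. Let $(y_i)$ minimize the continuous function
\[ \mathcal L=\sum_{i=0}^{m-1}d_F(y_i,y_{i+1}), \]
and let $\ell$ be the minimum. Comparison with the sequence $(\ga_io)$ gives $\ell\le\sum\|w_i\|$. By (A1), consecutive balls are disjoint. Since $\la\rho\le1$, we also have
\[ 0<d_F(y_i,y_{i+1})\le4r,\qquad d_F(y_{i-1},y_{i+1})\le6r. \]
A minimizing $F$-geodesic from $y_{i-1}$ to $y_{i+1}$ thus has Riemannian length at most $6\la r$. Its translate by $\ga_i^{-1}$ joins $\bar B(w_i^{-1}o,\rho r)$ to $\bar B(w_{i+1}o,\rho r)$. By (A2),
\begin{equation}\label{eq: meets}
\text{each minimizing geodesic from $y_{i-1}$ to $y_{i+1}$ meets $B(\ga_io,\rho r)$.}
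\end{equation}
Let $z$ be a point of this open ball on such a geodesic, and replace $y_{i+jm}$ by $\ga^jz$ for all $j\in\Z$. As $m\ge2$, the points $y_{i\pm1}$ do not move. The new sequence is admissible, so minimality gives
\[ d_F(y_{i-1},y_i)+d_F(y_i,y_{i+1})\le d_F(y_{i-1},z)+d_F(z,y_{i+1})=d_F(y_{i-1},y_{i+1}). \]
Join the consecutive points $y_i$ by unit speed minimizing geodesics, chosen $\ga$-equivariantly. We get a curve $c$ with $c(s_i)=y_i$, where $s_0=0$ and $s_{i+m}=s_i+\ell$. By the last inequality, $c$ is minimizing on each interval $[s_{i-1},s_{i+1}]$. Hence it has no corners and is a geodesic.

It remains to prove local minimality. By \eqref{eq: meets}, there are times $s'_i\in[s_{i-1},s_{i+1}]$, with $s'_{i+m}=s'_i+\ell$, at which $c$ lies in the open ball $B(\ga_io,\rho r)$. These times are increasing. Indeed, if $s'_{i+1}\le s'_i$, then $s_i\le s'_{i+1}\le s'_i\le s_{i+1}$. The arc $c|_{[s_i,s'_i]}$ is minimizing and has both ends in $B_i$, so its Riemannian length is at most $2\la^2\rho r$. It meets $B_{i+1}$, and so $|w_{i+1}|\le(2+2\la^2)\rho r$, contrary to (A1).

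Any loop of period $\ell$ that is sufficiently $C^0$-close to the projection of $c$ lifts to a $\ga$-periodic curve that lies in $B_i$ at time $s'_i$, for every $i$. Its length is therefore at least $\min\mathcal L=\ell$. So the projection of $c$ is locally minimizing. The underlying prime geodesic is locally minimizing as well, because iteration preserves $C^0$-closeness and multiplies lengths.
\end{proof}

\begin{prop}\label{prop: count}
Let $W$ be an $(r,\rho)$-alphabet with $\|w\|\le(1+\eps)r$ for all $w\in W$, where $\eps\in(0,1)$. Suppose that
\[ Q:=\frac{\rho\cdot\#W}{6\,V(4\la^2\rho r)}>1. \]
Then $\hper(M,F)\ge\dfrac{\log Q}{(1+\eps)r}$.
\end{prop}

\begin{proof}
Let $m\ge2$ and $T=m(1+\eps)r$. Proposition \ref{prop: closing} assigns to each word in $W^m$ one of the geodesics counted by $N(T)$. We bound the number of words assigned to a given one. Let $p\le T$ be its length, and fix a unit speed lift $\hat c:\R\to X$ of it.

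For such a word, the geodesic $c$ of Proposition \ref{prop: closing} satisfies $\beta c(s)=\hat c(s+a)$ for some $\beta\in\Ga$ and $a\in[0,p)$. For $0\le i\le m$, put
\[ \beta_i=\beta\ga_i,\qquad k_i=\big\lfloor(s_i+a)/(\rho r)\big\rfloor. \]
Then $d\big(\beta_io,\hat c(k_i\rho r)\big)\le\rho r+\la\rho r\le2\la\rho r$.

We have $0\le k_0\le2m/\rho$ and $0\le k_{i+1}-k_i\le4/\rho+1$. So there are at most $(3m/\rho)(6/\rho)^m$ possible sequences $(k_i)$. Given $k_i$, there are at most $V(4\la^2\rho r)$ possibilities for $\beta_i$, by \eqref{eq: packing}. Finally, the elements $\beta_i$ determine the word, since $w_i=\beta_{i-1}^{-1}\beta_i$. Hence
\[ N\big(m(1+\eps)r\big)\ge\frac{(\#W)^m}{(3m/\rho)\,(6/\rho)^m\,V(4\la^2\rho r)^{m+1}}=\frac{\rho\,Q^m}{3m\,V(4\la^2\rho r)}. \]
This holds for all $m\ge2$, and $N$ is non-decreasing. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
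By Lemma \ref{lma: growth}, for every sufficiently small $\eps>0$ we have $V(\eps r)\le V(r)/2$ for all large $r$. Fix such an $\eps$, and let $\rho_0$ be given by Proposition \ref{prop: alphabet}. By Lemma \ref{lma: growth} with $\delta=4\la^2\rho$, for every sufficiently small $\rho\in(0,\rho_0)$ we have
\[ Q(r):=\frac{\rho\,V(r)}{48\,V(4\la^2\rho r)}\ge2\quad\text{for all large }r. \]
Fix such a $\rho$. Proposition \ref{prop: alphabet} gives arbitrarily large $r$ and $(r,\rho)$-alphabets with $\#W\ge V(r)/8$. For these $r$, Proposition \ref{prop: count} yields
\[ \hper(M,F)\ge\frac{\log Q(r)}{(1+\eps)r}>0. \]
This is the first inequality. Letting $r\to\infty$ along these values, we get
\[ \hper(M,F)\ge\frac{1-4\la^2\rho}{1+\eps}\,h(X,F). \]
The second inequality follows by letting $\rho\to0$ and then $\eps\to0$.
\end{proof}

\subsection{Three-manifolds}

\begin{proof}[Proof of Theorem \ref{thm: three}]
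By Remark \ref{rmk: covers}, we may replace $M$ by a finite cover. Since $h:=h(\widetilde M,F)>0$, the group $\pi_1(M)$ is not virtually nilpotent. By geometrization and \cite[Theorem 2.8]{MO}, we may then assume that it is one of the following:
\begin{enumerate}
\item[(a)] an acylindrically hyperbolic group;
\item[(b)] a central extension of the fundamental group of a closed surface of genus at least two by an undistorted infinite cyclic subgroup $Z$;
\item[(c)] $\Z^2\rtimes_A\Z$, where $A\in SL(2,\Z)$ has eigenvalues $\mu>1$ and $\mu^{-1}$.
\end{enumerate}
In case (a), Theorem \ref{thm: main} applies to $\widetilde M$, by Example \ref{exa: groups}. In case (b), it applies to $X=\widetilde M/Z$. Each coset of $Z$ has only $O(R)$ elements with $\|\ga\|\le R$, so $h(X,F)=h$.

In case (c) the group is wide, and we count conjugacy classes directly. Take $X=\widetilde M$. Write the elements of $\Ga$ as pairs $(v,k)$, with $(v,k)(v',k')=(v+A^kv',k+k')$, and call $k$ the \emph{height}. Let $v^u$ and $v^s$ be the coordinates of $v$ along the eigenvectors for $\mu$ and $\mu^{-1}$. Choose $D$ so that each point of $X$ is at $d_F$-distance at most $D$ to and from some point of $\Ga o$, and let $S=\{\ga\mid\|\ga\|\le1+2D\}$. The letter $C$ denotes constants that depend only on these data.

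Call $b\in\Ga$ a \emph{bridge of order $j$} if $\|b\|\le j+2D$ and $b=\sigma_1\cdots\sigma_j$ with $\sigma_i\in S$, where the heights of all partial products $\sigma_1\cdots\sigma_i$ lie between $0$ and the height of $b$. Let $\mathcal B_j$ be the set of bridges of order $j$, and fix $h'\in(0,h)$.

\smallskip
\noindent\emph{Step 1: $\#\mathcal B_j\ge e^{h'j}$ for arbitrarily large $j$.} We use the decomposition of Hammersley and Welsh \cite{HW}. Let $\|g\|\le n$ with $n\in\N$. Following a minimizing geodesic from $o$ to $go$, we find $1=g_0,g_1,\dots,g_n=g$ with $\|g_i^{-1}g_j\|\le j-i+2D$ for $i\le j$. Cut this sequence at an index of minimal height. Cut the part after this index at its last index of maximal height, cut what remains at its last index of minimal height, and so on. Treat the part before this index in the same way, going backwards.

Each piece is a bridge. In each of the two parts, the absolute values of the heights of the pieces are integers that decrease strictly from the second piece on, and their sum is at most $Cn$. So $g$ is a product of at most $C\sqrt n$ bridges, of total order $n$. If $\#\mathcal B_j\,e^{-h'j}$ were bounded, we would get $V(n)\le e^{h'n+O(\sqrt n\log n)}$, contrary to $h'<h$.

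\smallskip
\noindent\emph{Step 2: products of bridges.} Fix a large $j$ as in Step 1. There is a set $\mathcal B\subset\mathcal B_j$ of at least $e^{h'j}/(Cj)$ bridges of one height $K$. Replacing $A$ by $A^{-1}$ and heights by their negatives if necessary, we may assume that $K\ge0$. Each $(v,K)\in\mathcal B$ satisfies $|v^u|\le Cj\mu^K$ and $|v^s|\le Cj$. For $K=0$ this would leave only $Cj^2$ elements, so $K\ge1$.

A product of $m$ elements $(v_i,K)\in\mathcal B$ equals $(v,mK)$, where $v=\sum_iA^{(i-1)K}v_i$. Summing geometric series gives
\begin{equation}\label{eq: box}
|v^u|\le Cj\mu^{mK},\qquad |v^s|\le Cj.
\end{equation}
By \eqref{eq: box} for the first $m-1$ factors, $v_m^u$ differs from $\mu^{-(m-1)K}v^u$ by at most $Cj$. So $v$ determines $v_m$ up to $Cj^2$ choices. By induction, there are at least $(\#\mathcal B/(Cj^2))^m$ distinct products.

\smallskip
\noindent\emph{Step 3: conjugacy classes.} The conjugates of $(v,mK)$ are the elements $(A^lv+(1-A^{mK})z,\,mK)$ with $l\in\Z$ and $z\in\Z^2$. Their first coordinates form at most $mK$ cosets of $(1-A^{mK})\Z^2$. If two vectors satisfying \eqref{eq: box} differ by $(1-A^{mK})z$, then $|z^u|,|z^s|\le Cj$. Hence the products of Step 2 represent at least
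\[ \frac{1}{Cj^2\,mK}\Big(\frac{e^{h'j}}{Cj^3}\Big)^m \]
non-trivial conjugacy classes. The shortest loop in each of them has length at most $T=m(j+2D)$, and is an iterate of a locally minimizing prime closed geodesic. A prime closed geodesic has at most $CT$ iterates of length at most $T$. Letting $m\to\infty$, we obtain
\[ \hper(M,F)\ge\frac{h'j-3\log j-C}{j+2D}. \]
Now let $j\to\infty$, and then $h'\to h$.
\end{proof}

\end{document}
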